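\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\cL}{\mathcal L}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cO}{\mathcal O}
\newcommand{\hs}{{*}}

\begin{document}

\begin{center}
{\LARGE\bf Which gauge fields pass the spin-two barrier in (A)dS:\\[9pt]
a no-go theorem and its yes-go converse}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vspace{.6cm}

\begin{abstract}
A cosmological constant reconciles totally symmetric higher-spin gauge fields with the equivalence principle at cubic order. We determine how far this mechanism extends among massless and partially massless fields of arbitrary symmetry type, in any dimension $D\geqslant4$. Such a field is described by a $p$-form valued in a finite-dimensional module $E$ of the isometry algebra. We first prove a Weinberg--Witten theorem in (A)dS: if $p\geqslant2$, no local vertex can give the field an electric charge, nor, unless $E$ is trivial, a gravitational coupling obeying the equivalence principle. No ansatz and no bound on the number of derivatives are assumed. We then show that for $p=1$ both couplings always exist, and give them in closed form. We also prove that the non-abelian cubic vertices among fields with $p=1$ correspond one-to-one to invariant antisymmetric trilinear forms on their Killing tensors. This establishes a counting proposed by Boulanger, Ponomarev and Skvortsov.
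\end{abstract}

{\small\tableofcontents}

\section{Introduction}

In flat spacetime a massless particle of spin greater than two cannot couple minimally to gravity \cite{AD,WW,Porrati}, although Weinberg's low-energy theorem demands that it should \cite{Weinberg}. Fradkin and Vasiliev removed this conflict by turning on a cosmological constant \cite{FV}. The gauge variation of the minimal coupling is then cancelled by finitely many terms containing the Weyl tensor. The review \cite{BBS} calls the result a \emph{quasi-minimal} coupling. Its central lesson, drawn from the examples then available, is that (A)dS spacetime gives back to higher-spin fields both the equivalence principle and the usual notion of electric charge.

Our purpose is to find the exact range of validity of that lesson. Besides totally symmetric massless fields, (A)dS spacetime carries partially massless and mixed-symmetry gauge fields. Each of them is described by a $p$-form connection with values in a finite-dimensional module $E$ of the isometry algebra \cite{ASV,Skv,BIS,AG}, and one may ask the question for every pair $(E,p)$.

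Cubic vertices of symmetric fields are well understood \cite{BLS,Vas11,JLT}. For mixed symmetry, most results concern particular families \cite{BSZ,BS}. The simplest case, the hook $(2,1)$, already shows a surprise: the version that is unitary in AdS couples to gravity \cite{BSZ}, while Zinoviev found that the Fradkin--Vasiliev procedure fails for the version that is unitary in dS \cite{Zin11}. The work closest to ours is that of Boulanger, Ponomarev and Skvortsov \cite{BPS}. Using the same procedure, in which the action is taken to be bilinear in deformed curvatures, they obtained all non-abelian vertices of symmetric massless bosons in $D>4$. They also constructed gravitational couplings for certain types of more general fields, and observed that other types resist. Finally, they argued that the non-abelian vertices of general one-form connections should be counted by tensor product multiplicities.

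The failure of an ansatz does not, however, exclude a coupling. A recent illustration is \cite{Zin26}, where a gravitational vertex for massive fields in four dimensions loses its minimal term in every partially massless limit of depth three or more. We shall see that those fields do couple. Here we allow every local vertex and every local covariant formulation of the free action, and we prove the following.
\begin{itemize}
\item Fields with $p\geqslant2$ admit no quasi-minimal electromagnetic coupling and, if $E$ is non-trivial, no quasi-minimal gravitational coupling (Theorem \ref{WWthm}). This excludes infinitely many unitary fields, both in AdS and in dS.
\item For fields with $p=1$, the counting of non-abelian vertices proposed in \cite{BPS} is exact (Theorem \ref{class}).
\item Every field with $p=1$ has both quasi-minimal couplings (Theorem \ref{yes}). This statement overlaps with the constructions cited above, and covers all depths and symmetry types with one formula.
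\end{itemize}
All three statements concern the cubic order.

Several ideas are borrowed. The view of the Weinberg--Witten theorem as a statement about generalized symmetries that are charged under an ordinary one is due to Benedetti, Casini and Mag\'an \cite{BCM}, who rule out gauge-invariant Noether currents. Since a vertex need not have a gauge-invariant current, we use instead the theory of lower-degree conservation laws \cite{BBH,BBG}. That ordinary $p$-forms cannot be charged is classical, see \cite{HK}. For the positive results we treat a higher-spin field as part of a multiplet of Maxwell fields. Maxwell fields twisted by a gravitational connection were used for higher spins by Gover, Hallowell and Waldron \cite{GHW}, and on-shell vertices built from two connections and a curvature appear in \cite{Vas11,BPS}. Our additional step is to isolate the irreducible gauge field by the translation principle of representation theory \cite{Zuck,BG}.

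The plan is as follows. Section \ref{nogo} fixes the setting and proves the no-go theorem, and Section \ref{ways} examines its hypotheses. Section \ref{yesgo} contains the yes-go theorems and Section \ref{concl} the conclusions. Two results on free fields are proved in Appendices \ref{appA} and \ref{appB}.

\section{A no-go theorem in (A)dS spacetime}\label{nogo}

\subsection{Preamble: free gauge fields}\label{free}

Spacetime is the simply connected (A)dS$_D$ with $D\geqslant4$. Its complexified algebra of Killing vectors is $\g=\mathfrak{so}(D+1,\mathbb C)$, with basis $\xi_A$. An expression is \emph{local} if it contains finitely many derivatives, and \emph{covariant} if it commutes with the action $\cL_\xi$ of $\g$. Formulae are written for bosons. For fermions one inserts the Grassmann signs and reads ``(anti)symmetric'' in the graded sense.

A free field $\varphi$ is a finite set of Lorentz (spinor-)tensors with a local covariant action $\frac12\int\varphi\cdot K\varphi$, where $K=K^\dagger$ and the dot produces a $D$-form. As usual, the gauge transformations $\delta\varphi=G\vartheta$ are complete: for a linear differential operator $N$,
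\begin{equation}\label{complete}
KN=0\ \Rightarrow\ N=GN'\,,\qquad\text{or equivalently}\qquad NK=0\ \Rightarrow\ N=N'G^\dagger\,.
\end{equation}
Covariant operators are Lorentz-equivariant maps on finite-dimensional jet spaces. By complete reducibility, factorizations of covariant operators can therefore be chosen covariant.

We write $X\approx Y$ for equality modulo the free equations and their derivatives. We write $X\sim Y$ if $X-Y\approx dZ$, with $Z$ local and of the same degree in each field. The following result \cite{Wald,BBH} will be used repeatedly.

\medskip\noindent\textbf{Algebraic Poincar\'e lemma}: \textit{Let $X(u)$ be a local form of degree less than $D$, linear in an unconstrained field $u$, whose coefficients may depend on other fields taken on-shell. If $dX(u)=0$ for all $u$, then $X(u)=dZ(u)$ with $Z$ local and linear in $u$. In degree zero, $X=0$. If $X$ is covariant, so is $Z$.}

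\medskip
The symplectic current is the antisymmetric covariant $(D-1)$-form defined by
\begin{equation}\label{sigma}
d\sigma(\varphi_1,\varphi_2)=\varphi_1\cdot K\varphi_2-\varphi_2\cdot K\varphi_1\,.
\end{equation}
The Poincar\'e lemma in $\vartheta$ gives $\sigma(G\vartheta,\varphi)\sim0$.

Let $(E,\rho)$ be a finite-dimensional $\g$-module and $\omega$ an $E$-valued $p$-form. The background $\g$-connection is flat, and we use the frame in which it vanishes. Then
\begin{equation}
R=d\omega\,,\qquad \delta\omega=d\lambda\,,\qquad \cL_\xi=L_\xi+\rho(\xi)\,,
\end{equation}
where $L_\xi$ is the Lie derivative of ordinary forms. Constant elements of $E$ are called Killing tensors.

\medskip\noindent\textbf{Definition}: \textit{The field $\varphi$ has type $(E,p)$, with $1\leqslant p\leqslant D-2$, if its equations are equivalent to a system of covariant linear differential equations on $R$.}

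\medskip\noindent Equivalence means that there are covariant linear differential operators $\varphi\mapsto\omega(\varphi)$ and $\omega\mapsto\varphi(\omega)$ with three properties. Each carries one set of equations into the other. Each carries gauge transformations into gauge transformations, with local parameters. On-shell, both composites are the identity up to a gauge transformation with a local, field-dependent parameter. This is the usual equivalence by elimination of auxiliary and St\"uckelberg fields, and we use it to regard functions of $\varphi$ as functions of $\omega$ and conversely.

Consider a bosonic field of spin $(s_1,\dots,s_n)$ whose gauge parameter is obtained by removing $t$ boxes from row $p$, with $1\leqslant t\leqslant s_p-s_{p+1}$. It is massless if the depth $t$ equals one, and partially massless otherwise. According to \cite{Skv,AG} it has type $(E,p)$ with
\begin{equation}\label{dict}
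E=(s_1-1,\dots,s_p-1,\ s_p-t,\ s_{p+1},\dots,s_n)\,.
\end{equation}
This module is trivial only for ordinary $p$-forms. We do not construct free actions: the theorems apply to any action with these equations. Examples can be found in \cite{ASV,SV,Alk}.

For $p=1$ we need one property of the equations themselves:
\begin{itemize}
\item[\textbf{(W)}] \textit{Every covariant $E$-valued one-form, linear in $R$ and its derivatives, vanishes on-shell.}
\end{itemize}
All fields (\ref{dict}) with $p=1$ have this property. The Lorentz tensors that survive on-shell in $R$ and its derivatives form the Weyl module, and their first two rows obey $\ell_1\geqslant s_1$ and $\ell_2\geqslant s_1-t+1$ \cite{BIS,AG}. The Lorentz components of $E$ obey $\ell_1\leqslant s_1-1$ and $\ell_2\leqslant s_1-t$. A form index can lengthen only one row, so (W) follows from Schur's lemma. The same count applies to massless symmetric fermions \cite{Vas88}, with half-integer row lengths.

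We say that a field is \emph{of one-form type} if it has type $(E,1)$, obeys (W), and meets two further conditions. First, its equations split over the simple summands of $E$, and no summand has $R\approx0$. In $D=4$ this is required of both the self-dual and the anti-self-dual part. Second, $E\simeq E^*$. Reducible $E$ is allowed in order to include charged doublets, and chiral modules accompanied by their duals.

\subsection{Cubic vertices and the equivalence principle}\label{vertices}

A vertex $V$ is a local covariant $D$-form cubic in the fields. We write $V(\psi,\varphi_1,\varphi_2)$ for its polarization, that is, the trilinear part of $V$ evaluated on the sum of the three arguments. The vertex is \emph{consistent} if its polarization is $\sim0$ whenever one argument is pure gauge. This is the Noether condition $\delta^{(0)}S^{(1)}+\delta^{(1)}S^{(0)}=0$.

Let $\psi$ be of one-form type, and integrate by parts:
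\begin{equation}\label{Mdef}
V(\psi,\varphi_1,\varphi_2)=\varphi_2\cdot M(\psi,\varphi_1)+dw(\psi,\varphi_1,\varphi_2)\,.
\end{equation}
Consistency in the first argument says that, for $\varphi_1$ on-shell, $V(d\lambda,\varphi_1,\varphi_2)$ equals $-\delta_\lambda\varphi_1\cdot K\varphi_2$ up to an exact form. This defines the first-order gauge transformation $\delta_\lambda$. Taking Euler--Lagrange derivatives, consistency in the last and first arguments gives
\begin{equation}\label{M}
G^\dagger M(\psi,\varphi)\approx0\,,\qquad M(d\lambda,\varphi)\approx-K\,\delta_\lambda\varphi\,.
\end{equation}
For a Killing tensor $\lambda=a$, the rigid transformation $\delta_a$ thus maps solutions to solutions.

Write $V(d\lambda,\varphi_1,\varphi_2)\approx d\cJ_\lambda(\varphi_1,\varphi_2)$. By (\ref{sigma}), (\ref{Mdef}) and (\ref{M}), the form $\cJ_\lambda-\sigma(\delta_\lambda\varphi_1,\varphi_2)-w(d\lambda,\varphi_1,\varphi_2)$ is closed on-shell for all $\lambda$, hence exact. Setting $\lambda=a$ gives Noether's relation
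\begin{equation}\label{Noether}
\cJ_a(\varphi_1,\varphi_2)\sim\sigma(\delta_a\varphi_1,\varphi_2)\,.
\end{equation}
Only consistency in the first argument was needed for (\ref{Noether}).

The graviton is of one-form type with $E=\g$. We denote its connection by $\Omega^A$ and its curvature by $W^A=d\Omega^A$, so that $h_{\mu\nu}=\Omega^A_\mu\xi_{A\nu}+\Omega^A_\nu\xi_{A\mu}$. After integration by parts, any vertex linear in $h$ and quadratic in $\varphi$ reads $\Omega^A\wedge J_A(\varphi)$. Covariantizing the free action of $\varphi$ gives the minimal vertex $V_{\min}$. It is consistent in its graviton argument, with $\delta_\lambda$ the Lie derivative along $\lambda^A\xi_A$. By (\ref{Noether}),
\begin{equation}\label{Jmin}
J^{\min}_A\sim\tfrac12\,\sigma(\cL_{\xi_A}\varphi,\varphi)\,.
\end{equation}

Following \cite{BBS}, a vertex obeys the \emph{equivalence principle} if its currents are the Noether currents up to improvement, $J_A\approx J_A^{\min}+du_A$. In that case $V\sim V_{\min}+W^A\wedge u_A$. Conversely, terms containing $W$ vanish for $\Omega=d\lambda$, so they change neither $\delta_\lambda$ nor the class of $J_A$. The equivalence principle therefore holds exactly when
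\begin{equation}\label{qm}
V\sim V_{\min}+\text{terms containing }W\,.
\end{equation}
A consistent vertex of this form is called \emph{quasi-minimal}.

The electromagnetic case is parallel. A charged field has a $U(1)$ symmetry whose generator $q$ acts by constant invertible matrices on $\varphi$ and on $E$, compatibly with $\varphi(\omega)$. One replaces $\Omega^A$, $W^A$ and $\cL_{\xi_A}$ by the photon $A$, its field strength $F$, and $q$.

\subsection{Surface charges}

A field of type $(E,p)$ has one conserved $(D-p-1)$-form for each Killing tensor $\epsilon\in E$. To construct it, take an arbitrary $p$-form $\alpha$ and define a $(D-p)$-form $e_\epsilon$ by integration by parts:
\begin{equation}\label{edef}
\varphi(\epsilon\alpha)\cdot y=\alpha\wedge e_\epsilon(y)+d(\cdots)\,.
\end{equation}
Here $y$ is an arbitrary tensor of the same kind as $K\varphi$. For $\alpha=d\beta$ the field $\varphi(\epsilon\alpha)$ is pure gauge. Varying with respect to $\beta$ shows that $de_\epsilon(y)$ depends on $y$ only through $G^\dagger y$. In particular $e_\epsilon(K\varphi)$ is identically closed, and
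\begin{equation}\label{kdef}
e_\epsilon(K\varphi)=dk_\epsilon(\varphi)\,,
\end{equation}
with $k$ covariant in $(\epsilon,\varphi)$. The periods of $k_\epsilon$ are the surface charges. None of these conservation laws is trivial.

\begin{lemma}\label{charge}
If $k_\epsilon\sim0$, then $\epsilon=0$.
\end{lemma}

\begin{proof}
Suppose $k_\epsilon=dm+n(K\varphi)$. Then $e_\epsilon-dn$ vanishes on $K\varphi$, so (\ref{complete}) gives $e_\epsilon(y)=dn(y)+n'(G^\dagger y)$. Let $U$ be a tubular neighbourhood of an embedded $p$-sphere, and $\alpha$ a closed, non-exact $p$-form on $U$. For all $y$ with compact support in $U$,
\[
\int\varphi(\epsilon\alpha)\cdot y=\int\alpha\wedge n'(G^\dagger y)\,.
\]
Hence $\varphi(\epsilon\alpha)=G\vartheta$, with $\vartheta$ local in $\alpha$ and so defined on all of $U$. The flat connection $\epsilon\alpha$ is a solution. Applying the map $\varphi\mapsto\omega(\varphi)$ shows that it is exact on $U$, which forces $\epsilon=0$.
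\end{proof}

\subsection{Generalized Weinberg--Witten theorem with a cosmological constant}

The source of a $p$-form connection is a closed $(D-p)$-form. For $p=1$ this is an ordinary current, and free fields have many of those. In lower degree, closed forms are scarce. Appendix \ref{appB} proves the statement we need.

\begin{lemma}\label{low}
Let $\psi$ be of one-form type and $2\leqslant p\leqslant D-2$. Let $j(\psi)$ be a local $(D-p)$-form, linear in $\psi$, whose coefficients may depend on other on-shell fields. If $dj\approx0$, there is a local form $m$, linear in a one-form argument, such that $j(d\lambda)\approx dm(d\lambda)$ for all $\lambda$.
\end{lemma}

The content of the lemma is that the primitive depends on $\lambda$ only through $d\lambda$.

\begin{theorem}[Neutrality of surface charges]\label{neutral}
Let $\varphi$ have type $(E,p)$ with $p\geqslant2$, and let $\psi$ be of one-form type. For every consistent vertex linear in $\psi$ and quadratic in $\varphi$, every Killing tensor $a$ of $\psi$ and every $\epsilon\in E$,
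\[
k_\epsilon(\delta_a\varphi)\sim0\,.
\]
\end{theorem}

\begin{proof}
Set $j(\psi)=e_\epsilon(M(\psi,\varphi))$. Its differential depends only on $G^\dagger M$, so $dj\approx0$ by the first equation in (\ref{M}). Lemma \ref{low} gives $j(d\lambda)\approx dm(d\lambda)$. The second equation in (\ref{M}), together with (\ref{kdef}), gives $j(d\lambda)\approx-dk_\epsilon(\delta_\lambda\varphi)$. Therefore
\[
k_\epsilon(\delta_\lambda\varphi)+m(d\lambda)
\]
is closed for arbitrary $\lambda$ when $\varphi$ is on-shell. By the Poincar\'e lemma it is the differential of a local form. For $\lambda=a$ the term $m(d\lambda)$ vanishes.
\end{proof}

\begin{theorem}[Weinberg--Witten theorem in (A)dS]\label{WWthm}
A field of type $(E,p)$ with $p\geqslant2$ has no quasi-minimal electromagnetic coupling. If $\g$ acts non-trivially on $E$, it has no quasi-minimal gravitational coupling either.
\end{theorem}

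\begin{proof}
Terms that are $\sim0$ do not affect consistency, so we may take (\ref{qm}) to be an equality. Then (\ref{M}) holds with $\delta_\xi=\cL_\xi$ for each Killing vector $\xi$. Covariance of $k$ and Cartan's formula give
\[
k_\epsilon(\cL_\xi\varphi)+k_{\rho(\xi)\epsilon}(\varphi)=L_\xi k_\epsilon(\varphi)\approx d\,i_\xi k_\epsilon(\varphi)\,.
\]
By Theorem \ref{neutral}, $k_{\rho(\xi)\epsilon}\sim0$. By Lemma \ref{charge}, $\rho(\xi)\epsilon=0$ for all $\xi$ and $\epsilon$.

In the electromagnetic case the rigid transformation is $q$. Invariance of the action under $q$, used in (\ref{edef}), gives $k_\epsilon(q\varphi)\sim-k_{q\epsilon}(\varphi)$. The same two steps yield $q\epsilon=0$, although $q$ is invertible.
\end{proof}

\section{Possible ways out}\label{ways}

\paragraph{More derivatives.} Theorem \ref{WWthm} allows any finite number of them. It also covers vertices that are perturbatively local in the sense of \cite{BBS}, namely formal series in a length independent of $\Lambda$. Consistency is a linear condition, so it holds for each coefficient of the series, including the one that contains $V_{\min}$. An infinite tail in powers of $\nabla^2/\Lambda$ at fixed spins is not covered.

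\paragraph{More fields.} When the free action is a sum, the cubic Noether condition splits according to field content. Enlarging the spectrum, even by an infinite tower, leaves the condition on the $h\varphi\varphi$ vertex unchanged.

\paragraph{Masses.} Mixing with a St\"uckelberg field at quadratic order removes the Killing tensors, and with them the charges on which the proof rests. This agrees with the existence of gravitational vertices for the massive hook \cite{Zin11}.

\paragraph{Giving up the equivalence principle.} Products of three gauge-invariant curvatures are always consistent. They induce no transformation of $\varphi$, so they cannot make a theory generally covariant.

\section{Yes-go theorems for fields of one-form type}\label{yesgo}

\subsection{Higher-spin fields as Maxwell fields}

The centre $Z(\g)$ of the enveloping algebra acts on $E$-valued forms by covariant differential operators built from $\cL_\xi$. On a simple module $E$ it acts by a character $\chi_E$. We call an $E$-valued one-form $A$ a \emph{Maxwell field} if $d\hs dA=0$.

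\begin{proposition}\label{maxwell}
Consider a field of one-form type.
\begin{itemize}
\item[(a)] $d\hs R\approx0$. On each simple summand $E'$ of $E$, one has $zR\approx\chi_{E'}(z)R$ for all $z\in Z(\g)$.
\item[(b)] For each simple summand $E'$ there is $\Pi\in Z(\g)$, with $\chi_{E'}(\Pi)=1$, that maps all $E'$-valued Maxwell fields to solutions. The solutions are exactly the Maxwell fields with $\Pi R=R$.
\item[(c)] There is a unique invariant bilinear form $B$ on $E$ such that
\begin{equation}\label{sigmaB}
\sigma(\omega_1,\omega_2)\sim\sigma_B(\omega_1,\omega_2):=B_{ij}\big(\omega_1^i\wedge\hs R_2^j-\omega_2^j\wedge\hs R_1^i\big)\,.
\end{equation}
It is symmetric and non-degenerate.
\end{itemize}
\end{proposition}

The proof is in Appendix \ref{appA}. It uses the semisimplicity of $\g$, and so requires $\Lambda\neq0$. For the graviton, part (c) reflects the known fact that (A)dS charges can be written as fluxes of the curvature \cite{AT}.

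Part (b) provides Coulomb solutions of any charge. Use static coordinates $(x^0,r)$, and set $Q(A)=\oint\hs dA\in E$, integrated over a sphere of constant $x^0$ and $r$. The Lie derivative of a closed form is exact, so for Maxwell fields
\begin{equation}\label{Qcov}
Q(\cL_\xi A)=\rho(\xi)\,Q(A)\,.
\end{equation}
Let $A_0\propto r^{3-D}dx^0$ be the ordinary Coulomb potential with unit flux. For $c\in E$ put $\omega_c=\Pi(cA_0)$, with $\Pi$ acting summand by summand. This is a solution, and $Q(\omega_c)=c$ by (\ref{Qcov}).

Let $\Sigma$ be the shell $x^0=0$, $r_0\leqslant r\leqslant r_1$, inside the static patch. Let $\theta(r)$ equal $0$ near $r_0>0$ and $1$ near $r_1$. For a local bilinear $(D-1)$-form $X$ and $b,c\in E$, define
\begin{equation}
\langle X\rangle(b,c)=\int_\Sigma X(b\,d\theta,\omega_c)\,.
\end{equation}
Both arguments are solutions, and the first vanishes near $\partial\Sigma$. Hence
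\begin{equation}\label{shell}
X\sim0\ \Rightarrow\ \langle X\rangle=0\,,\qquad\qquad\langle\sigma_B\rangle=B\quad\text{for every bilinear form }B\,.
\end{equation}

\subsection{All non-abelian cubic vertices}

Take finitely many fields of one-form type. Collect their connections into one form $\omega$ valued in $\h=\bigoplus E$, and let $B$ be the direct sum of their bilinear forms.

For a consistent vertex, $M$ is symmetric in its two arguments. Equation (\ref{M}) then shows that $\delta_\lambda(d\mu)-\delta_\mu(d\lambda)$ solves the free equations for arbitrary $\lambda$ and $\mu$. By (\ref{complete}) it is pure gauge:
\begin{equation}\label{C}
\delta_\lambda(d\mu)-\delta_\mu(d\lambda)=dC(\lambda,\mu)\,.
\end{equation}
The local expression $C$ is the commutator of gauge transformations at first order. By the Poincar\'e lemma it is fixed by (\ref{C}), hence antisymmetric and covariant. On Killing tensors it defines an invariant bracket $[a,b]=C(a,b)\in\h$.

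If this bracket vanishes, every term of $C$ contains $d\lambda$ or $d\mu$, so $C=s(\lambda,d\mu)-s(\mu,d\lambda)$ for some local $s$. Subtracting the gauge transformation $ds(\lambda,\omega)$ from $\delta_\lambda\omega$ then removes $C$. Such redefinitions never change the bracket. A vertex is thus \emph{abelian} exactly when its bracket vanishes.

\begin{theorem}[Non-abelian vertices]\label{class}
For every consistent vertex among fields of one-form type, $f(a,b,c)=B([a,b],c)$ is totally antisymmetric. Conversely, every invariant antisymmetric trilinear form $f$ on $\h$ arises from the consistent vertex
\begin{equation}\label{Vf}
V_f=\tfrac12\,f_{ijk}\;\omega^i\wedge\omega^j\wedge\hs R^k\,.
\end{equation}
Consistent vertices modulo abelian ones therefore form the space $(\Lambda^3\h^*)^{\g}$.
\end{theorem}

\begin{proof}
\emph{Step 1: the bracket as an integral.} By (\ref{C}), $\delta_a(b\,d\theta)=dC(a,b\theta)$. The function $C(a,b\theta)$ vanishes near $r_0$ and equals $[a,b]$ near $r_1$. Equations (\ref{Noether}), (\ref{sigmaB}), (\ref{shell}) and Stokes' theorem give
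\begin{equation}\label{first}
\langle\cJ_a\rangle(b,c)=\int_\Sigma\sigma_B\big(dC(a,b\theta),\omega_c\big)=B([a,b],c)\,.
\end{equation}
The current $\cJ_a$ can be chosen symmetric in its two arguments. Applying (\ref{Noether}) with the arguments exchanged, we also find
\begin{equation}\label{second}
\langle\cJ_a\rangle(b,c)=\int_\Sigma\sigma_B(\delta_a\omega_c,b\,d\theta)=-B\big(b,Q(\delta_a\omega_c)\big)\,.
\end{equation}

\emph{Step 2: the transformation of the charge.} Regard $a$ as a free index. Since $\delta_a(d\mu)=dC(a,\mu)$, Lemma \ref{ops} of Appendix \ref{appA} gives
\[
\delta_a\omega=[a,\omega]+d\tau_a(\omega)+Y_a(R)\,,
\]
where $Y$ is a covariant one-form valued in $\h^*\otimes\h$. On-shell, $\delta_a\omega$ and $[a,\omega]$ are Maxwell fields, and hence so is $Y$.

We claim that $Q(Y)=0$. It suffices to treat a component $Y'$ valued in a simple module $N$ and built from the curvature $R'$ of one simple summand $E'$. If $N\simeq E'$, then $Y'\approx0$ by (W). Otherwise the two modules have different central characters, and we choose $z\in Z(\g)$ with $\chi_N(z)=1$ and $\chi_{E'}(z)=0$. By (\ref{Qcov}), covariance and Proposition \ref{maxwell}(a),
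\[
Q\big(Y'(R')\big)=Q\big(zY'(R')\big)=Q\big(Y'(zR')\big)=0\,.
\]
Thus $Q(\delta_a\omega_c)=[a,c]$. Comparing (\ref{first}) and (\ref{second}) gives $f(a,b,c)=-f(a,c,b)$. Since $f$ is also antisymmetric in $a$ and $b$, it is totally antisymmetric.

\emph{Step 3: existence.} With one argument pure gauge, the polarization of (\ref{Vf}) is
\[
V_f(d\lambda,\omega_1,\omega_2)=f_{ijk}\,d\lambda^i\wedge\big(\omega_1^j\wedge\hs R_2^k+\omega_2^j\wedge\hs R_1^k\big)\,.
\]
Because $d\hs R\approx0$, the differential of the parenthesis is $R_1^j\wedge\hs R_2^k+R_2^j\wedge\hs R_1^k$ on-shell. This is symmetric in $j,k$ and drops out against $f_{ijk}$. So $V_f$ is consistent, with
\[
\cJ_\lambda=f_{ijk}\,\lambda^i\big(\omega_1^j\wedge\hs R_2^k+\omega_2^j\wedge\hs R_1^k\big)\,.
\]
Then $\langle\cJ_a\rangle(b,c)=f(a,b,c)$, and (\ref{first}) shows that $V_f$ reproduces $f$. Finally, $B$ is non-degenerate, so $f=0$ exactly when the vertex is abelian.
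\end{proof}

For three distinct fields the number of non-abelian vertices is thus $\dim(E_1\otimes E_2\otimes E_3)^{\g}$, parity-odd vertices included. For example, take three symmetric fields of maximal depth, whose modules are single rows of length $s_i-1$. They have one such vertex if these lengths have an even sum and obey the triangle inequalities, and none otherwise. The hook that is unitary in AdS has $E=\Lambda^3\mathbb C^{D+1}$. It has a non-abelian self-coupling in $D=8$, where $f$ is the Levi-Civita symbol, and none for $D>8$.

\subsection{Quasi-minimal couplings}

We write $B(\alpha\wedge\beta)=B_{ij}\,\alpha^i\wedge\beta^j$, $\rho_A=\rho(\xi_A)$ and $i_A=i_{\xi_A}$.

\begin{theorem}[Fradkin--Vasiliev mechanism for one-form type]\label{yes}
Every field of one-form type has the quasi-minimal gravitational coupling
\begin{equation}\label{Vgr}
V_{\rm gr}=\Omega^A\wedge\big[\,t_A+B(\rho_A\omega\wedge\hs R)\big]+\tfrac12\,B(\rho_A\omega\wedge\omega)\wedge\hs W^A\,,
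\end{equation}
where $t_A=\frac12B(i_AR\wedge\hs R)-\frac12B(R\wedge i_A\hs R)$. If it is charged, it has the quasi-minimal electromagnetic coupling
\begin{equation}\label{Vem}
V_{\rm em}=A\wedge B(q\omega\wedge\hs R)+\tfrac12\,B(q\omega\wedge\omega)\wedge\hs F\,.
\end{equation}
\end{theorem}

\begin{proof}
The form $B$ is invariant and symmetric, so $f(\xi,b,c)=B(\rho(\xi)b,c)$ extends to an invariant antisymmetric form on $\g\oplus E$. Then $V_{\rm gr}=V_f+\Omega^A\wedge t_A$. The first term is consistent by Theorem \ref{class}. The current $t_A$ is gauge invariant. It is also conserved, since
\[
2\,dt_A\approx B(L_{\xi_A}R\wedge\hs R)-B(R\wedge\hs L_{\xi_A}R)=0\,.
\]
Hence $V_{\rm gr}$ is consistent.

We now compute the minimal current from (\ref{Jmin}) and (\ref{sigmaB}), using $\cL_{\xi_A}=L_{\xi_A}+\rho_A$. The matrix part gives $\frac12\sigma_B(\rho_A\omega,\omega)=B(\rho_A\omega\wedge\hs R)$. In the other part we insert $L_{\xi_A}\omega=i_AR+d\,i_A\omega$ and $\hs L_{\xi_A}R\approx d\,i_A\hs R$. One integration by parts in each term gives $\frac12\sigma_B(L_{\xi_A}\omega,\omega)\sim t_A$. The square bracket in (\ref{Vgr}) is therefore $\sim J_A^{\min}$. The remaining term contains $W$, so (\ref{qm}) holds.

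The symmetry $q$ preserves the class of $\sigma$, and hence preserves $B$ by uniqueness. So (\ref{Vem}) is again of the form (\ref{Vf}). The coefficient of $A$ in its first term is $\frac12\sigma_B(q\omega,\omega)$, which is the minimal current up to improvement.
\end{proof}

Theorem \ref{yes} includes the partially massless fields of every depth in $D=4$. This does not contradict the computation in \cite{Zin26}, which follows the limits of one family of massive vertices. The vertex (\ref{Vgr}) is built directly at the partially massless point.

\subsection{Main lessons}

\noindent\textbf{A. In (A)dS the barrier is set by the form degree.} A gauge field (\ref{dict}) can be charged if and only if $p=1$. It can obey the equivalence principle if and only if $p=1$ or it is an ordinary $p$-form, whose standard action couples to gravity in the usual way. Table \ref{T} gives examples.

\begin{table}[ht]
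\centering
\begin{tabular}{l|c|c|c|c}
field & $p$ & $E$ & gravity & charge\\ \hline\hline
symmetric, spin $s$, depth $t$ & $1$ & $(s-1,s-t)$ & yes & yes\\
hook $(2,1)$, unitary in AdS & $1$ & $(1,1,1)$ & yes & yes\\
hook $(2,1)$, unitary in dS & $2$ & $(1)$ & no & no\\
massless $(s,s)$, $s\geqslant2$ & $2$ & $(s-1,s-1,s-1)$ & no & no\\
$p$-form, $p\geqslant2$ & $p$ & trivial & yes & no\\ \hline
\end{tabular}
\caption{\it Existence of quasi-minimal cubic couplings in (A)dS.}\label{T}
\end{table}

\noindent\textbf{B. Unitarity does not ensure that a field can gravitate.} In AdS the unitary bosonic gauge fields have $t=1$ and $s_1=\dots=s_p>s_{p+1}$ \cite{Metsaev}. Those with $s_1>s_2$ couple to gravity, and those with $s_1=s_2\geqslant2$ do not. In dS, unitarity requires the gauge symmetry to act on the last row \cite{BBB}. There, symmetric tensors and $p$-forms are the only unitary bosonic gauge fields that can obey the equivalence principle. This explains the difference between the two hooks noted in \cite{Zin11}.

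\medskip
\noindent\textbf{C. Non-abelian vertices have the Yang--Mills form.} Among fields of one-form type, every vertex equals (\ref{Vf}) up to an abelian one. The higher derivatives and the inverse powers of $\Lambda$ all reside in the map $\varphi\mapsto\omega(\varphi)$ and in the normalization of $B$.

\section{Conclusions and Outlook}\label{concl}

At cubic order, a cosmological constant restores the equivalence principle for every gauge field of one-form type. For a connection of higher degree, the surface charges must be neutral under every symmetry gauged by a field of one-form type. They transform under the isometries whenever $E$ is non-trivial, so the barrier remains for those fields.

Two questions are left open.
\begin{itemize}
\item \emph{What is the least number of derivatives in a quasi-minimal coupling?} The vertices (\ref{Vgr}) and (\ref{Vem}) can be modified by abelian ones, and we have not tried to minimize their order.
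\item \emph{Which of the vertices (\ref{Vf}) extend to quartic order?} Theorem \ref{class} imposes no Jacobi identity on $f$, and our results do not address the locality of quartic terms.
\end{itemize}

\appendix

\section{Fields of one-form type: a higher-spin/Maxwell dictionary}\label{appA}

This appendix proves Proposition \ref{maxwell}. It concerns free fields only and uses none of the four theorems.

\subsection{Covariant operators}

\begin{lemma}\label{ops}
Let $E$ and $N$ be finite-dimensional $\g$-modules. Let $T$ be a covariant linear differential operator from $E$-valued to $N$-valued one-forms, such that $T(d\lambda)=d(t\lambda)$ for some local $t$. Then
\[
T\omega=t_0\,\omega+d\tau(\omega)+Y(R)\,,
\]
where $\tau$ and $Y$ are local and covariant, and the intertwiner $t_0:E\to N$ is the restriction of $t$ to constants.
\end{lemma}

\begin{proof}
By the Poincar\'e lemma $t$ is unique, hence covariant. It sends constants to constants. The operator $t-t_0$ annihilates constants, so it equals $\tau\circ d$ for some $\tau$. Then $T-t_0-d\tau$ annihilates exact forms, so it involves $\omega$ only through $R$ and its derivatives.
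\end{proof}

Part (a) of the Proposition follows. The one-form $\hs d\hs R$ vanishes on-shell by (W). An element $z\in Z(\g)$ commutes with $d$ and acts on the constants of $E'$ by $\chi_{E'}(z)$. Lemma \ref{ops} and (W) give
\begin{equation}\label{z}
z\omega\approx\chi_{E'}(z)\,\omega+d\tau_z(\omega)\,,
\end{equation}
and we take the differential of both sides.

\subsection{The projector}

We use the following form of the translation principle \cite{Zuck,BG}. It is stated for Harish-Chandra modules, that is, finitely generated $\g$-modules that are sums of finite-dimensional Lorentz modules with finite multiplicities.

\medskip\noindent\textbf{Translation principle}: \textit{Let $N$ be a simple finite-dimensional module, and let $X$ have the central character of the trivial module. Then $X\otimes N$ is annihilated by an ideal of finite codimension in $Z(\g)$, and so is a finite sum of generalized eigenspaces. Let $X_N$ be the one with character $\chi_N$. The functor $X\mapsto X_N$ sends simple modules to simple modules, and non-isomorphic ones to non-isomorphic ones.}

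\medskip
To prove part (b), we may take $E$ simple. Fix a spacetime point. Let $\cO$ be the span of the components of $R$ and of its derivatives at that point, modulo the Bianchi identity and the field equations. Lie derivatives make $\cO$ a $\g$-module. Let $\cO_{\rm M}$ be the corresponding module for one ordinary Maxwell field.

\emph{The module $\cO_{\rm M}$ is simple for $D\geqslant5$.} It contains each Lorentz diagram $(k,1)$, $k\geqslant1$, exactly once, as the traceless part of the $(k-1)$-th symmetrized derivative of $F$. By part (a) its central character is trivial. A non-zero submodule contains one of these diagrams, and by differentiation all the longer ones. The quotient is then finite-dimensional with trivial central character, so $\g$ acts trivially on it. Since $\cO_{\rm M}$ contains no Lorentz scalar, the quotient is zero. In $D=4$ the same argument shows that the self-dual and anti-self-dual parts $\cO_{\rm M}^\pm$ are simple. They are not isomorphic, because their Lorentz contents differ.

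\emph{The module $\cO$ is the translate of $\cO_{\rm M}$.} The module attached to $E$-valued Maxwell fields is $\cO_{\rm M}\otimes E^*$. By part (a), $\cO$ is a quotient of it and has the central character of $E^*$. The quotient map therefore kills all other generalized eigenspaces, and gives a surjection
\[
(\cO_{\rm M})_{E^*}\longrightarrow\cO\,.
\]
For $D\geqslant5$ the left side is simple and $\cO\neq0$, so this is an isomorphism. For $D=4$ the left side is a sum of two non-isomorphic simple modules, and a non-zero kernel would contain one of them. One chiral half of $R$ would then vanish on-shell, which is excluded.

By the Chinese remainder theorem, some $\Pi\in Z(\g)$ with $\chi_E(\Pi)=1$ acts on $E$-valued Maxwell field strengths as the projector onto their $\chi_E$-component. The isomorphism says that, at the chosen point, the field equations are equivalent to the Maxwell equations together with $\Pi R=R$. By covariance this holds at every point. Since $d\,\Pi A=\Pi\,dA$, part (b) follows.

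\subsection{The symplectic current}

We now prove part (c). The pairing (\ref{shell}) is available, since it used only parts (a) and (b).

Let $B$ be any invariant bilinear form on $E$. The current $\sigma_B$ is conserved by part (a). Put $\varphi_1$ on-shell and leave $\varphi_2$ arbitrary. Integration by parts gives
\[
d\sigma_B=T\varphi_1\cdot K\varphi_2+dn(\varphi_1,K\varphi_2)\,,
\]
with $T$ and $n$ covariant. Varying with respect to $\varphi_2$ shows that $KT\varphi_1\approx0$. The first term on the right is then $d\sigma(T\varphi_1,\varphi_2)$, and the Poincar\'e lemma in $\varphi_2$ gives $\sigma_B\sim\sigma(T\varphi_1,\varphi_2)$.

Since $KTG=0$, the operator $T$ sends gauge transformations to gauge transformations by (\ref{complete}). By Lemma \ref{ops} and (W), it acts on $\omega$ on-shell as a constant intertwiner $x\in{\rm End}_\g E$ plus a gauge transformation. Hence
\begin{equation}\label{xB}
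\sigma_B(\omega_1,\omega_2)\sim\sigma(x\,\omega_1,\omega_2)\,.
\end{equation}
Choosing $x$ for each element of a basis of invariant forms defines a linear map $B\mapsto x(B)$. It is injective by (\ref{shell}). Its source and target have equal dimension because $E\simeq E^*$, so it is bijective. The form with $x(B)=1$ satisfies (\ref{sigmaB}). It is unique by (\ref{shell}), and symmetric because $\sigma$ is antisymmetric.

Finally, let $\pi\in{\rm End}_\g E$ project onto the kernel of this $B$. By part (b), $\pi$ preserves solutions, so $\sigma(\pi\omega_1,\omega_2)\sim\sigma_B(\pi\omega_1,\omega_2)=0$. Write $\pi=x(B')$. Then $\sigma_{B'}\sim0$ by (\ref{xB}), so $B'=0$ and $\pi=0$. Thus $B$ is non-degenerate. \qed

\section{Conserved forms of low degree}\label{appB}

This appendix proves Lemma \ref{low}. All fields other than $\psi$ are kept on-shell throughout.

\subsection{The Maxwell field}

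For an ordinary Maxwell field we repeat the standard descent \cite{BBH}, allowing field-dependent coefficients. At the level of jets at a point, every closed $(D-1)$-form is $d\hs dA$ for some $A$, and every $D$-form is exact. Therefore a linear operator that vanishes on all $y=d\hs dA$ factors through $dy$, and one that vanishes on all $dy$ is zero.

By hypothesis $dj(A)=N(d\hs dA)$ for some local $N$ of form degree $D-p+1$. Applying $d$ gives $dN(y)=N_1(dy)$, where $N_1$ has degree $D-p+2$. There are two cases.
\begin{itemize}
\item If $p\geqslant3$, applying $d$ again shows that $N_1$ is closed. Its degree is less than $D$, so $N_1=dN_2$. We set $\eta=0$.
\item If $p=2$, integration by parts gives $N_1(v)=\eta\,v+dN_2(v)$ for a function $\eta$.
\end{itemize}
In both cases $d\big(N(y)-N_2(dy)\big)=\eta\,dy$. Varying with respect to $y$ gives $d\eta=0$. The form $N(y)-N_2(dy)-\eta y$ is then closed. Its degree is $D-p+1<D$, so it equals $dN_3(y)$. This is the step that fails for $p=1$.

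It follows that $j(A)-\eta\,\hs dA-N_3(d\hs dA)$ is closed for every $A$. By the Poincar\'e lemma,
\[
j(A)=\eta\,\hs dA+N_3(d\hs dA)+dm(A)\,.
\]
For $A=d\lambda$ only the last term remains, as required.

\subsection{A general field of one-form type}

By Proposition \ref{maxwell}(b), $j(\Pi A)$ is closed modulo the Maxwell equations for the $E$-valued form $A$. The previous result, applied to each component of $A$, gives
\[
j(\Pi\,d\lambda)=dm_1(d\lambda)\,.
\]
By (\ref{z}), $\Pi\,d\lambda=d\lambda+d\tau_\Pi(d\lambda)$. Moreover $j(d\mu)$ is closed for arbitrary $\mu$, so $j(d\mu)=dn(\mu)$ with $n$ local. Taking $\mu=\tau_\Pi(d\lambda)$, we obtain
\[
j(d\lambda)=d\big[\,m_1(d\lambda)-n\big(\tau_\Pi(d\lambda)\big)\big]\,.
\]
The bracket depends on $\lambda$ only through $d\lambda$. \qed

\end{document}
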